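# A short proof of the combinatorial description of Heegaard Floer homology modulo $U^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth, Stipsicz and Szabó proved that every closed oriented 3-manifold has a Heegaard diagram in which the $U^2=0$ version of Heegaard Floer homology is combinatorial. We give a short proof of their theorem, including their classification of the contributing domains. One counting identity leaves three possibilities for the boundary of a domain. Walking along the outside of that boundary then shows that it is embedded.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$ and $R=\mathbb F[U]/(U^2)$, and let $HF^-_{[2]}(Y)$ be the homology of $CF^-(Y)/U^2$. For a multi-pointed Heegaard diagram $\mathcal H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w)$, let $n_{\mathbf w}(D)$ be the total multiplicity of a domain $D$ at the basepoints. Let $C(\mathcal H)$ be the Floer complex over $R$, in which $D$ is weighted by $U^{n_{\mathbf w}(D)}$.

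Call a domain from $\mathbf x$ to $\mathbf y$ **basic** if it is an embedded subsurface, with multiplicity one and convex corners, of one of the following kinds:

- a disc with four corners;
- a disc with eight corners;
- an annulus with four corners on one boundary component, the other component being a whole $\alpha$- or $\beta$-curve.

We also require that it contain no points of $\mathbf x\cup\mathbf y$ except its corners and, for an annulus, the point of $\mathbf x\cap\mathbf y$ on the whole curve.

**Theorem** (Ozsváth–Stipsicz–Szabó [OSS]). *Every closed, connected, oriented 3-manifold $Y$ has a weakly admissible Heegaard diagram $\mathcal H$, with some number $k$ of basepoints, that has the following properties.*

1. *Every nonzero domain $D\ge0$ with $n_{\mathbf w}(D)\le1$ has Maslov index $\mu(D)\ge1$. Equality holds exactly when $D$ is basic.*
2. *For every generic almost complex structure, every basic domain has an odd number of holomorphic representatives modulo translation.*

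*Consequently the differential of $C(\mathcal H)$ is*
$$\partial\mathbf x=\sum_{\mathbf y}\ \sum_{D\text{ basic, from }\mathbf x\text{ to }\mathbf y}U^{n_{\mathbf w}(D)}\,\mathbf y .$$
*The homology of this finite combinatorial complex is $HF^-_{[2]}(Y)^{\oplus 2^{k-1}}$, and it determines the $R$-module $HF^-_{[2]}(Y)$.*

We prove this for a class of diagrams containing all the "adapted" diagrams of [OSS]. So we recover Theorems 1.1, 4.1 and 5.1 of that paper in full.

### Previous work

Sarkar and Wang [SW] treated the case $U=0$. Manolescu, Ozsváth and Sarkar [MOS] treated links in $S^3$ using grid diagrams, and Levine [Le] studied branched covers of grids.

The proof in [OSS] attaches an auxiliary branched surface to each domain and enumerates the possible multiplicities at the corners, separately in index zero and index one. It then proves embeddedness. For octagons this takes a long case analysis of how the eight corners can project to four, five, six, seven or eight points of the grid. It is the simplest proof previously known to me.

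Manolescu, Ozsváth and Thurston [MOT] later described all versions of Heegaard Floer homology over $\mathbb F$ combinatorially. Their description rests on the link surgery formula [MO]. It does not give statements (1) and (2) for a Heegaard diagram of $Y$.

### What is new

The new contribution is the proof of (1), in Section 4. It has two ingredients.

- Each boundary loop of a domain has a positive *integer* weight, and the weights add up to at most 2. Together with the parity of the Maslov index, this handles all indices $\le1$ at once. No auxiliary surface is needed.
- The multiplicity just outside a side starts at zero, ends at zero, and is never negative. This forces the boundary to be embedded, with no enumeration of corner configurations.

The diagrams, observation (A) below, and the idea of projecting the boundary to the torus come from [OSS]. We prove what we need about them, and no result of [OSS] is used. The argument works for simple branched covers of any degree. The holomorphic counts for basic domains are known [OS3, Lemma 3.11], but we include a direct proof.

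## 2. Standard facts

A *region* is a component of $\Sigma\setminus(\boldsymbol\alpha\cup\boldsymbol\beta)$. A *domain* from $\mathbf x$ to $\mathbf y$ is an integer combination $D$ of regions such that the $\alpha$-part of $\partial D$ has boundary $\mathbf y-\mathbf x$.

At a crossing $p$, let $n_p(D)$ be the average of the four adjacent multiplicities, and put $n_{\mathbf x}=\sum_{p\in\mathbf x}n_p$. The Euler measure $e$ is additive. For a subsurface $S$ with $m$ corners, all convex, $e(S)=\chi(S)-m/4$.

We use the following foundational facts, which do not depend on our choice of diagram.

**(F1) Index.** The index is additive, and $\mu(D)=e(D)+n_{\mathbf x}(D)+n_{\mathbf y}(D)$ [Li, §4].

**(F2) Parity.** As for any pair of oriented Lagrangians, $\mu(D)$ is odd exactly when $\mathbf x$ and $\mathbf y$ have opposite signs in $\mathbb T_\alpha\cap\mathbb T_\beta$. Suppose $\mathbf x$ has coordinates $x_i\in\alpha_i\cap\beta_{\sigma_{\mathbf x}(i)}$. Up to an overall constant, its sign is $\operatorname{sgn}\sigma_{\mathbf x}$ times the product of the signs of the crossings $x_i$.

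**(F3) Positivity and continuation.** Only non-negative domains have holomorphic representatives. Suppose $\mu(D)=1$ and $D$ is not a concatenation of two or more nonzero non-negative domains. Then its mod 2 count is independent of the generic almost complex structure. Indeed, by Gromov compactness, an end of the moduli space over a path of such structures would give such a decomposition. Here a bubble counts as a domain from a generator to itself. See [OS1] and [Li].

**(F4) Transversality.** Holomorphic discs may be counted as embedded curves in $\Sigma\times[0,1]\times\mathbb R$ [Li]. Suppose an index one domain has multiplicities $0$ and $1$ on the two sides of some edge. Then a product complex structure is regular for it, after a small generic perturbation of the curves [Li, Proposition 3.10]. See also [SW, §§2–3].

**(F5) Extra basepoints.** For a weakly admissible $k$-pointed diagram, the complex over $\mathbb F[[U_1,\dots,U_k]]$ is homotopy equivalent to the one-pointed complex over $\mathbb F[[U_1]]$, tensored with the mapping cones of $U_2-U_1,\dots,U_k-U_1$. See [OS2, Theorem 4.4 and Proposition 6.5], and [MO], [Ze] for arbitrary $Y$.

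Setting all $U_i=U$ and $U^2=0$ turns these into cones of zero maps. Hence
$$H_*(C(\mathcal H))\cong HF^-_{[2]}(Y)^{\oplus2^{k-1}}.\tag{2.1}$$

## 3. The diagram

By Hilden [Hi] and Montesinos [Mo], there is a branched cover $\pi\colon Y\to S^3$ over a link $L$ which is *simple*: every meridian has a transposition as its monodromy. It can be taken to have degree three, but the degree will play no role.

Put $L$ in grid position [Cr]. This means that $S^3=V_\alpha\cup V_\beta$ is a union of solid tori with common boundary $T=\mathbb R^2/\mathbb Z^2$, with the following properties.

- There are $n\ge2$ horizontal circles in $T$ bounding discs in $V_\alpha\setminus L$. These discs cut $V_\alpha$ into balls, each meeting $L$ in one unknotted arc. The circles cut $T$ into *rows*.
- The same holds for $n$ vertical circles and $V_\beta$.

Arrange that no two points of $L\cap T$ lie on the same horizontal or vertical circle.

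The preimage of each ball is a disjoint union of balls. One of them is a double cover branched along the arc, and the others map homeomorphically. So $\pi^{-1}(V_\alpha)$ and $\pi^{-1}(V_\beta)$ are unions of handlebodies. Handlebodies have connected boundary and $Y$ is connected, so $\Sigma=\pi^{-1}(T)$ is connected and is a Heegaard surface.

Let $\mathbf w$ be the set of the $k=2n$ ramification points of $\Sigma\to T$. Pull back the flat metric and the four compass directions from $T$. Each point of $\mathbf w$ has cone angle $4\pi$.

The height function $\Sigma\to\mathbb R/\mathbb Z$ is Morse. Its critical points are saddles at the points of $\mathbf w$, on distinct levels. Call the components of its level sets *horizontal leaves*. The singular leaves are figure eights, and the regular leaves fill finitely many cylinders.

**Choose one horizontal leaf in each cylinder; these are the $\alpha$-curves. Choose the $\beta$-curves in the same way from the vertical leaves.**

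The $\alpha$-curves cut $\Sigma$ into pairs of pants, one around each figure eight. So each pair of pants contains exactly one basepoint. Each $\alpha$-curve lies on the boundary of one of the balls above, so it bounds a disc in $\pi^{-1}(V_\alpha)$. The same holds for $\boldsymbol\beta$. Thus $\mathcal H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w)$ is a $k$-pointed Heegaard diagram of $Y$.

**Lemma 1.** *Let $P$ be a component of $\Sigma\setminus\boldsymbol\alpha$, with basepoint $w$. Its boundary curves have lengths $1$, $1$ and $2$. Every path of length at least $1$ along $\partial P$ passes through an interior point of an edge of the region containing $w$. The same holds for $\boldsymbol\beta$.*

*Proof.* The part of $\Sigma$ over a row consists of isometric copies of the row and one double cover of it. The double cover is branched at two points and is trivial over both boundary circles. Its leaves between the two ramification points therefore have length $2$, and all other regular leaves have length $1$. This proves the first claim.

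Follow the four vertical rays from $w$ until they reach $\partial P$. One arrives on each curve of length $1$. The other two arrive on the curve of length $2$, at distinct points with the same image in $T$. So on each boundary curve the arrival points recur at intervals of length $1$. The rays lie in a singular vertical leaf, so they miss $\boldsymbol\beta$ and stay in the region of $w$. ∎

The adapted diagrams of [OSS] are those of degree three in which each curve of length $1$ is chosen on the boundary of the row where its cylinder begins, and likewise for columns. Their "new" curves are the curves of length $2$.

We record three properties of $\mathcal H$.

**Admissibility.** Let $D\ge0$ be a nonzero domain whose boundary is a sum of whole curves. Either $D$ is a multiple of $\Sigma$, or it is positive all along one side of some curve. By Lemma 1, $n_{\mathbf w}(D)>0$ in both cases. So $\mathcal H$ is weakly admissible.

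**Euler measure.** The curves are geodesics meeting at right angles, and each basepoint carries curvature $-2\pi$. By Gauss–Bonnet,
$$e(D)=-n_{\mathbf w}(D).\tag{3.1}$$

**Signs.** Orient the $\alpha$-curves east and the $\beta$-curves north. All crossings then have the same sign, so (F2) gives
$$(-1)^{\mu(D)}=\operatorname{sgn}(\sigma_{\mathbf x}^{-1}\sigma_{\mathbf y}).\tag{3.2}$$

## 4. The domains

By (F1) and (3.1), a basic domain has $\mu=1$. It has $n_{\mathbf w}=0$ if it is a rectangle and $n_{\mathbf w}=1$ otherwise. So part (1) of the Theorem follows from the next statement.

**Proposition 2.** *Let $D\ge0$ be a nonzero domain from $\mathbf x$ to $\mathbf y$ with $n_{\mathbf w}(D)\le1$ and $\mu(D)\le1$. Then $D$ is basic.*

### Step 1. Three constraints on the boundary

The part of $\partial D$ on $\alpha_i$ is a 1-chain with boundary $y_i-x_i$. It is therefore the sum of an embedded arc from $x_i$ to $y_i$ and some copies of the whole curve, *all running in the same direction*. The arc is absent if $x_i=y_i$. The same holds on each $\beta$-curve, with the arc running from $\mathbf y$ to $\mathbf x$.

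Call the arcs *sides* and the copies of whole curves *circles*. Each curve carries at most one side. The sides join at the *corners*, which are the points of $(\mathbf x\cup\mathbf y)\setminus(\mathbf x\cap\mathbf y)$, to form closed *polygons*. These may cross themselves and each other. A *loop* is a polygon or a circle. A side is *long* if its length is at least $1$, and *short* otherwise.

**(A)** *At most one horizontal side is long, and at most one vertical side is long.*

A long side is an embedded arc with distinct ends, so it lies on a curve of length $2$. Since $D\ge0$, the multiplicity of $D$ is positive all along its left. By Lemma 1, $D$ covers the basepoint of the pair of pants on its left. Two long horizontal sides lie on different curves of length $2$, so they give different pairs of pants. This would force $n_{\mathbf w}(D)\ge2$. The vertical case is the same.

**(B)** *$\partial D$ travels as far east as west, and as far north as south.*

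This holds because $\pi_*(\partial D)$ is null-homologous in $T$.

For the third constraint, give each circle *weight* $1$. Say that a polygon has *type* $(l,r)$ if it makes $l$ left turns and $r$ right turns, and give it weight $(l+3r)/4$. A polygon returns to its initial compass direction, so $l\equiv r\pmod4$. Hence **every weight is a positive integer**. Let $W$ be the sum of the weights.

Near a point $p\in\mathbf x\cup\mathbf y$, the chain $D$ is determined by its boundary up to a constant. It is therefore the sum of:

- the sector to the left of the polygon, if $p$ is a corner (one quadrant for a left turn, three for a right turn);
- the half-disc to the left of each circle through $p$;
- a constant $c_p$.

Orient the two curves through $p$ as they occur in $\partial D$, or arbitrarily if they do not occur. The *outer quadrant* at $p$ is the one to the right of both curves. It lies neither in the sector nor in any of the half-discs. So $D$ has multiplicity $c_p$ there, and $c_p\ge0$.

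Each circle passes through one point of $\mathbf x$ and one of $\mathbf y$, so it contributes $\frac12+\frac12$ to $n_{\mathbf x}+n_{\mathbf y}$. Each left turn contributes $\frac14$ and each right turn $\frac34$. With (F1) and (3.1), this gives
$$W+\sum_{p\in\mathbf x}c_p+\sum_{p\in\mathbf y}c_p\;=\;\mu(D)+n_{\mathbf w}(D)\;\le\;2.\tag{C}$$

### Step 2. There are three possible boundaries

Since $n_{\mathbf w}(\Sigma)=k>1$, the domain $D$ is not a multiple of $\Sigma$. So $\partial D\neq0$, and $W$ is $1$ or $2$.

The loops of weight $1$ are the circles and the polygons of type $(1,1)$ or $(4,0)$. The loops of weight $2$ have type $(2,2)$, $(5,1)$ or $(8,0)$.

Suppose $W=2$. Then (C) gives
$$\mu(D)=n_{\mathbf w}(D)=1\quad\text{and}\quad c_p=0\ \text{ for all }p.\tag{4.1}$$
By (3.2), the permutation $\sigma_{\mathbf x}^{-1}\sigma_{\mathbf y}$ is odd. Each polygon with $2m$ corners gives an $m$-cycle of this permutation, and the remaining indices are fixed. This excludes type $(5,1)$. It also shows that if there are two loops, exactly one has type $(4,0)$.

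The other loop cannot then have type $(1,1)$. Its horizontal side would have both ends on one $\beta$-curve, and hence positive integer length. By (B), the two horizontal sides of the $(4,0)$ polygon would differ in length by this integer. There would be two long horizontal sides, contrary to (A).

Finally, suppose there is just one loop, of either weight. By (B), it is a polygon with sides in all four directions. This excludes type $(1,1)$. It also excludes $(2,2)$, since a four-sided polygon using all four directions turns the same way at every corner.

So $\partial D$ is one of the following:

- **(i)** a polygon $Q$ of type $(4,0)$;
- **(ii)** a polygon $Q$ of type $(4,0)$ together with a circle $Z$;
- **(iii)** a polygon of type $(8,0)$.

In cases (ii) and (iii), (4.1) holds.

### Step 3. The boundary is embedded

Each curve carries at most one side. So, apart from consecutive sides sharing a corner, two sides can meet only by crossing at interior points.

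**Cases (i) and (ii).** By symmetry, assume that $Z$, if present, is horizontal. By (B) the two vertical sides have equal length, so by (A) both are short. No interior point of a vertical side then has the same height in $\mathbb R/\mathbb Z$ as either of its ends. Hence it crosses neither horizontal side, and $Q$ is embedded.

In case (ii), let $s$ be a vertical side. Walk parallel to $s$, just to its right, from the outer quadrant at its first corner to the outer quadrant at its last. By (4.1), the multiplicity of $D$ is $0$ at both ends of the walk. The walk misses $Q$. It crosses $Z$ once for each point of $Z\cap s$, endpoints of $s$ included, and always in the same direction. Hence $Z\cap s=\emptyset$. In particular $Z$ contains no corner, so it also misses the horizontal sides.

**Case (iii).** Number the sides consecutively as $s_i$, for $i\in\mathbb Z/8$, and let $\ell_i$ be their lengths. Every turn is to the left, so (B) says
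$$\ell_i+\ell_{i+4}=\ell_{i-2}+\ell_{i+2}.\tag{4.2}$$

Walk along $s_i$ at unit speed, for times $0<t<\ell_i$, and watch the multiplicity of $D$ immediately to the right. By (4.1) it starts and ends at $0$, and it is never negative. It changes only when we cross another side. The table gives the change. It also gives the possible crossing times, obtained by comparing coordinates in $T$ in the direction of $s_i$.

| side crossed | change | time $t$ modulo $1$ |
|---|---|---|
| $s_{i-1}$ | $+1$ | $0$ |
| $s_{i+3}$ | $+1$ | $\ell_i-\ell_{i+2}$ |
| $s_{i+1}$ | $-1$ | $\ell_i$ |
| $s_{i-3}$ | $-1$ | $\ell_{i-2}$ |

*Consecutive sides do not cross.* Suppose $s_i$ crosses $s_{i+1}$ at time $t$. Then $t\le\ell_i-1$, so $s_i$ is long. By (A), $\ell_{i\pm2}<1$. Using (4.2), we get
$$0<t\le\ell_i-1<\ell_i-\ell_{i+2}<\ell_{i-2}<1 .$$
So no time in $(0,t)$ is congruent to $0$ or to $\ell_i-\ell_{i+2}$. The multiplicity therefore drops before it has ever risen, which is impossible.

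*No other sides cross.* Let $N_i$ be the number of crossings of $s_i$ with $s_{i+3}$. Along $s_i$ there are now $N_i$ rises and $N_{i-3}$ drops, so $N_i=N_{i-3}$. Since $3$ generates $\mathbb Z/8$, all the $N_i$ are equal. By (A), we can choose $i$ with $s_i$ and $s_{i+2}$ both short.

- If $\ell_i\le\ell_{i+2}$, no time in $(0,\ell_i)$ is congruent to $\ell_i-\ell_{i+2}$. So $s_i$ does not cross $s_{i+3}$, and $N_i=0$.
- If $\ell_i>\ell_{i+2}$, no time in $(0,\ell_{i+2})$ is congruent to $\ell_i$. So $s_{i+2}$ does not cross $s_{i-1}$, and $N_{i-1}=0$.

Thus all the $N_i$ vanish, and the polygon is embedded.

### Step 4. The domain is basic

The multiplicity of $D$ is constant on each component of $\Sigma\setminus\partial D$, and each component borders a loop. In cases (ii) and (iii), (4.1) shows that the multiplicity is $0$ on the right of each loop, hence $1$ on the left. In case (i) the two multiplicities are $c$ and $c+1$, and $c=0$ because $n_{\mathbf w}(D)<k$.

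So $D$ is an embedded subsurface with convex corners and no closed components. By (3.1),
$$\chi(D)=\tfrac14\#\{\text{corners}\}-n_{\mathbf w}(D).$$

- In case (i), $\chi(D)=1-n_{\mathbf w}(D)$. This is odd, since $\partial D$ is connected. So $n_{\mathbf w}(D)=0$ and $D$ is a disc. Now (C) shows that all $c_p$ vanish here too.
- In case (ii), $\chi(D)=0$. The surface is connected, because $Z$ alone is not null-homologous, even in $T$. So $D$ is an annulus.
- In case (iii), $\chi(D)=1$, so $D$ is a disc.

Since all $c_p$ vanish, $D$ contains no points of $\mathbf x\cup\mathbf y$ other than the corners and the point on $Z$. This proves Proposition 2. ∎

## 5. The holomorphic count

We now prove part (2). The method, including the use of slit annuli, is standard; compare [OS1, §9] and [SW, §3].

Let $D$ be basic. If $D$ were a concatenation of two or more nonzero non-negative domains, each would have $n_{\mathbf w}\le1$, and hence index at least $1$ by part (1). This contradicts $\mu(D)=1$. So by (F3) the count does not depend on the almost complex structure.

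A small perturbation of the curves changes the diagram only by a diffeomorphism. By (F4), it therefore suffices to find exactly one representative, modulo translation, for a product complex structure and slightly perturbed curves.

Apart from trivial strips, such a representative is a Riemann surface $S$ with boundary punctures, together with holomorphic maps
$$f\colon S\to\Sigma,\qquad g\colon S\to[0,1]+i\mathbb R .$$
The map $f$ represents $D$. Each curve receives at most one boundary arc of $S$, joining its points of $\mathbf x$ and $\mathbf y$. Since $f$ is open and $D$ has multiplicity one, $f$ identifies the interior of $S$ conformally with $D\setminus f(\partial S)$.

The real part of $g$ must be the bounded harmonic function $h$ equal to $1$ on the $\alpha$-arcs and $0$ on the $\beta$-arcs. Conversely, suppose $h$ has a single-valued conjugate $h^*$. Then $g=h+ih^*$ has the required boundary values, and the jumps of $h$ give the required ends at the punctures. So for given $S$, the map $g$ exists exactly when $h^*$ is single-valued, and it is then unique up to translation.

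**Discs.** The corners are convex, so a boundary arc cannot run past the ends of its side without leaving $D$. Hence $S=D$. This is simply connected, so there is exactly one representative.

**Annuli.** Write $\partial D=Q\cup Z$ as before. Assume $Z$ is an $\alpha$-curve; otherwise exchange $\alpha$ with $\beta$ and $h$ with $1-h$. Let $p$ be the point of $\mathbf x$ on $Z$.

The $\beta$-curve through $p$ enters $D$ along an arc $\gamma\colon[0,1]\to D$. This arc cannot return to $Z$, because all crossings have the same sign. So it ends at an interior point $q$ of an $\alpha$-side of $Q$.

The corresponding boundary arc of $S$ maps onto some initial segment $\gamma[0,t]$, and all other boundary arcs map into $\partial D$. We have $t>0$, since $f$ cannot be constant on an arc. We have $t<1$, since $S$ has two boundary components. Thus $S$ is the annulus $D_t$ obtained by slitting $D$ along $\gamma[0,t]$.

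Let $h_t$ be the function $h$ for $D_t$. Let $\Phi(t)$ be its flux across a core circle, in the direction from $Q$ to $Z$. The conjugate of $h_t$ is single-valued exactly when $\Phi(t)=0$.

For $t=0$ there is no slit, and $h_0$ attains its maximum $1$ all along $Z$. Hopf's lemma gives $\Phi(0)>0$. The difference $v_t=h_0-h_t$ is harmonic on $D_t$, vanishes on $\partial D\setminus\{p\}$, and equals $h_0$ on the slit. Hence
$$\Phi(t)=\Phi(0)-\int_Q\partial_\nu v_t ,$$
where $\nu$ is the inward normal. The integral is continuous in $t$ and vanishes at $t=0$.

For $t<t'$, the function $v_{t'}-v_t=h_t-h_{t'}$ is positive inside $D_{t'}$, by the maximum principle, and vanishes on $Q$. By Hopf's lemma, the integral is strictly increasing in $t$.

As $t\to1$, the functions $v_t$ increase to a harmonic function $v_1$ on $D\setminus\gamma$. Its boundary values jump at $q$, from $0$ along $Q$ to the limit $1$ along $\gamma$. So $\partial_\nu v_1$ grows like the reciprocal of the distance to $q$, and is not integrable. By monotone convergence, the integral tends to $+\infty$.

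Therefore $\Phi$ has exactly one zero in $(0,1)$. The resulting curve $(f,g)$ is embedded: $f$ is an embedding away from the slit, and along the boundary arc covering the slit, $g$ is injective with nonzero derivative, by Hopf's lemma. So there is again exactly one representative. This proves part (2).

**End of the proof of the Theorem.** Only non-negative domains with $\mu=1$ and $n_{\mathbf w}\le1$ can contribute to the differential of $C(\mathcal H)$. By (1) these are the basic domains, and by (2) each contributes once. This is the stated formula. A basic domain is a set of regions, so the basic domains can be listed by a finite search.

The homology of $C(\mathcal H)$ is given by (2.1). Every finitely generated $R$-module is isomorphic to $R^a\oplus\mathbb F^b$ for unique $a$ and $b$. Dividing these two numbers by $2^{k-1}$ gives $HF^-_{[2]}(Y)$. ∎
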